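\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\def\ee{{\mathrm e}}
\def\d{{\mathrm d}}
\def\R{{\mathbb R}}
\begin{document}
\title{\bf \LARGE Interactions in anisotropic\\ relativistic mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study which Lagrangian interactions between particles are compatible with the relativity principle, for any number of particles, any number of spatial dimensions, and without isotropy. Only the equations of motion are required to be the same in all frames; the action need not be invariant, nor boosts canonical. If simultaneity is frame-dependent, we prove that forces decreasing faster than every power of the distance vanish identically. If it is absolute, we construct interactions of finite range. We also show that elastic collisions make the free action invariant up to a total derivative and a constant factor, so that the anisotropy of inertia can differ from that of clocks. Explicit many-particle Lagrangians are given in one dimension. In three dimensions, among the kinematics that connect all velocities and have a compact stabiliser, only Einstein's admits no absolute synchronisation.
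\end{abstract}

\section{Introduction}
\label{sec:intro}

Our aim is to extend anisotropic relativistic mechanics from one free particle to a system of interacting ones, while weakening the hypotheses on which it rests.

Sonego and Pin~\cite{sp} found the Lagrangian, energy and momentum of a free particle for all the one-dimensional kinematics allowed by homogeneity, relativity and pre-causality~\cite{lalan}. Free particles in anisotropic three-dimensional kinematics are treated in Refs.~\cite{bogo,ggp,minguzzi}. Two assumptions enter the construction of Ref.~\cite{sp}. One is that localised interactions exist, which conserve energy. The other is that a change of frame alters the Lagrangian only by a total derivative. This is more than the relativity principle asks for: {\em every\/} regular function of velocity is a Lagrangian for uniform motion, so the free equation of motion cannot single out any of them.

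Can the interactions themselves be described by a Lagrangian, if one demands only that they obey the same equations in all frames? The closest known result is the no-interaction theorem of Currie, Jordan and Sudarshan~\cite{cjs}, extended to $N$ particles by Leutwyler~\cite{leutwyler}, to the Lagrangian formalism in Ref.~\cite{mms}, and to other forms of dynamics in Ref.~\cite{jmi}. All these versions concern the Poincar\'e group, and assume that it acts by canonical transformations. This is again the invariance of the action.\footnote{See Refs.~\cite{kerner} for early discussions of the canonical hypotheses. The theorem of Van Dam and Wigner~\cite{vdw} does not use them, but assumes that the sum of the free momenta is conserved at each instant, which a Lagrangian does not imply. Covariant equations of motion as such do allow for interactions~\cite{currie-hill}.} In the opposite direction, it is known that invariant Lagrangians with interactions exist when the group preserves simultaneity, as in the front form of two-dimensional dynamics~\cite{dst}.

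Our main result (Theorem~\ref{th:main}) is a no-interaction theorem that needs neither canonical boosts nor isotropy. It holds as soon as one family of boosts fails to preserve simultaneity. In place of the usual hypotheses, we assume that the Lagrangian becomes additive at large distances and that the forces decrease rapidly, as finite-range and Yukawa forces do. We know of no earlier theorem of this kind. The classical argument is not available, because each frame now has its own Poisson bracket. We use instead an inequality that bounds the influence of one particle on another by its values at {\em earlier\/} times.

The postulates are listed in Sec.~\ref{sec:post}. Section~\ref{sec:asym} contains the basic identity, from which the main result is derived in Sec.~\ref{sec:rel}. In Sec.~\ref{sec:coll} we deduce from collisions how much of the invariance of the action is really necessary, and use this to treat power-law forces. Absolute simultaneity is the subject of Sec.~\ref{sec:abs}. The results are specialised to one and three dimensions in Sec.~\ref{sec:examples}, and their limits are discussed in Sec.~\ref{sec:comments}.

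\section{Postulates}
\label{sec:post}

\subsection{Transformation law}

An event is a point $X=(t,x)$ of $V=\R^{1+d}$, and we write $\tau(X):=t$. To a velocity $u$ we associate the vector $U=(1,u)$. By a {\em kinematics\/} we mean a connected Lie subgroup $G$ of $GL(V)$, together with a connected open set of velocities $J\subseteq\R^d$ containing $0$, such that
\begin{equation}
gU=\gamma(g,u)\,(1,g\cdot u)\;,\qquad \gamma(g,u)>0\;,\qquad g\cdot u\in J\;,
\label{kin}
\end{equation}
for all $g\in G$ and $u\in J$. The inequality expresses pre-causality. The map $\pi_u(t,x):=x-ut$ has kernel $\R U$, so there is an invertible $d\times d$ matrix $B(g,u)$ with
\begin{equation}
\pi_{g\cdot u}\,g=B(g,u)\,\pi_u\;.
\label{B}
\end{equation}
Two events are {\em simultaneous in the frame $g$\/} if $\tau\circ g$ takes the same value on them. We call simultaneity {\em absolute\/} if this relation does not depend on $g$, and {\em relative\/} otherwise.

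A free Lagrangian $L(u)$ has momentum $p=\partial L/\partial u$, energy $E=u\cdot p-L$ and mass matrix $m=\partial^2L/\partial u\,\partial u$. The covector $P=(-E,p)$ is the gradient of $t\,L(x/t)$. Composing this function with $g$ gives the transformed Lagrangian $L^g(u):=\gamma(g,u)\,L(g\cdot u)$, for which
\begin{equation}
P^g(u)=g^{\sf T}P(g\cdot u)\;,\qquad m^g(u)=\gamma^{-1}B^{\sf T}m(g\cdot u)\,B\;.
\label{Lg}
\end{equation}

\subsection{Dynamics}

Consider $N\geq 2$ particles with positions $x_i$ and velocities $u_i$ at a common time, and let $\rho:=\min_{i\neq j}|x_i-x_j|$. Limits and bounds for $\rho\to+\infty$ are always uniform on compact sets of velocities. We assume the following.
\begin{itemize}
\item[(L)] There is a $C^\infty$ Lagrangian $L(x,u)$ on $(\R^d)^N\times J^N$, invariant under translations, whose mass matrix $\partial^2L/\partial u\,\partial u$ is invertible. We write its equations of motion as $\ddot x_i=f_i(x,u)$, and refer to the $f_i$ as forces.
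\item[(R)] If any $g\in G$ is applied to the world lines of a solution, the new world lines solve the same equations, on every time interval where all of them are defined.
\item[(S)] There are smooth free Lagrangians $L_i$ on $J$, with invertible mass matrices $m_i$, such that $L-\sum_iL_i(u_i)$ and its first two velocity derivatives tend to zero as $\rho\to+\infty$.
\end{itemize}
No transformation property is imposed on $L$ or on the $L_i$. The forces have {\em short range\/} if
\begin{equation}
|f|+|\partial_uf|+\rho\,|\partial_xf|={\cal O}(\rho^{-n})
\label{decay}
\end{equation}
for some $n>2$, and are {\em rapidly decreasing\/} if this holds for every $n$.

\section{Asymptotic variables}
\label{sec:asym}

Throughout this section we assume (L), (R), (S) and short range.

\subsection{Incoming motions}

Let $z=(y_i,w_i)_{i=1,\ldots,N}$ label $N$ straight lines with distinct velocities $w_i\in J$. There is exactly one solution
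\begin{equation}
x_i(t;z)=y_i+w_i\,t+\delta_i(t;z)
\label{incoming}
\end{equation}
for which $\delta$ and $\dot\delta$ tend to zero as $t\to-\infty$. We call it an {\em incoming motion\/}. It is $C^1$ in $z$ and, locally uniformly in $z$,
\begin{equation}
\left.\begin{array}{l}
|\delta|+|\partial_w\delta|+|t|\,|\partial_y\delta|={\cal O}(|t|^{2-n})\\[1mm]
|\dot\delta|+|\partial_w\dot\delta|+|t|\,|\partial_y\dot\delta|={\cal O}(|t|^{1-n})
\end{array}\right\}\;.
\label{est}
\end{equation}
These facts are derived in Appendix~\ref{app:A}. They imply that the differential of $(x,u)$ with respect to $(y+wt,w)$ tends to the identity, so $z$ is a local coordinate on the space of solutions.

Invariance under space and time translations gives $\sum_k\partial_{y_k}\delta_i=0$ and $\dot\delta_i=\sum_k(\partial_{y_k}\delta_i)\,w_k$. Hence
\begin{equation}
\dot\delta_i=\sum_{k\neq i}(\partial_{y_k}\delta_i)\,(w_k-w_i)\;.
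\label{transl}
\end{equation}
Thus, a particle that is insensitive to the other incoming lines does not accelerate.

\subsection{Poisson brackets}

The Lagrangian defines a Poisson bracket on the space of solutions. For vector-valued functions, $\{F,H\}$ will denote the matrix of brackets between their components. At every time,
\begin{equation}
\{x(t),x(t)\}=0\;,\qquad\{x(t),u(t)\}=\left(\partial^2L/\partial u\,\partial u\right)^{-1}\;.
\label{pb}
\end{equation}
Let us insert Eq.~(\ref{incoming}) and let $t\to-\infty$. Dividing the first relation by $t^2$, we find $\{w,w\}=0$. By Eq.~(\ref{est}), the brackets $t\{\delta,w\}$, $\{\delta,y\}$ and $\{\delta,\delta\}$ then tend to zero. So does, therefore, the polynomial $\{y+wt,y+wt\}$, whence $\{y,y\}=0$. In the same way $\{x,u\}\to\{y,w\}$, and (S) gives
\begin{equation}
\{y,y\}=\{w,w\}=0\;,\qquad\{y_i,w_j\}=\delta_{ij}\,m_i(w_i)^{-1}\;.
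\label{pbfree}
\end{equation}
This is the bracket of the free system, whose symplectic form is $\sum_i\d P_i\wedge\d X_i$, with $X_i$ any point on the $i$-th line.

\subsection{Change of frame}

By (R) and uniqueness, $g$ maps the incoming motion with lines $z$ to the one with lines $gz$. Let $\{\,,\}_g$ be the pull-back of the bracket under $z\mapsto gz$. By Eq.~(\ref{Lg}), the pull-back of $\d P_i\wedge\d X_i$ is $\d P_i^g\wedge\d X_i$. Hence, with $M_k:=m_k^g(w_k)^{-1}$,
\begin{equation}
\{F,H\}_g=\sum_k\left(\partial_{y_k}F\;M_k\,(\partial_{w_k}H)^{\sf T}-\partial_{w_k}F\;M_k\,(\partial_{y_k}H)^{\sf T}\right)\;.
\label{pbg}
\end{equation}

Take now a hyperplane of simultaneity of the frame $g$ that meets all the world lines, and let $t_i$ be the time at which it meets the $i$-th. When $z$ varies, $\d x_i(t_i)$ is the displacement of this world line modulo its tangent. By Eq.~(\ref{B}), the displacement of its image is $B(g,u_i)\,\d x_i(t_i)$. Positions commute in the new frame, and $B$ is invertible, so
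\begin{equation}
\{x_i(t_i),x_j(t_j)\}_g=0\;,
\label{commute}
\end{equation}
where the times are held fixed in computing the bracket. Let us define $D_j(t):=\partial_{w_j}-t\,\partial_{y_j}$, which turns the $j$-th line about its point at time $t$. Substituting Eq.~(\ref{incoming}) into Eq.~(\ref{commute}), we obtain for $i\neq j$ the exact identity
\begin{equation}
\big[D_j(t_j)\,\delta_i(t_i)\big]\,M_j=M_i\,\big[D_i(t_i)\,\delta_j(t_j)\big]^{\sf T}+\{\delta_i(t_i),\delta_j(t_j)\}_g\;.
\label{identity}
\end{equation}
It holds in every frame, whatever the matrices $M_k$ may be.

\section{Relative simultaneity}
\label{sec:rel}

We now assume (L), (R), (S), that the forces are rapidly decreasing, and that simultaneity is relative. We shall prove that $f=0$.

Since $G$ is connected, it contains a subgroup $g_s=\exp(s\xi)$ for which the linear form $\ell(x):=\tau(\xi(0,x))$ is not zero. No other element of $G$ will be used. The separations that are simultaneous in all the frames $g_s$ form a subspace
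\begin{equation}
K:=\{x\in\R^d\,:\,\tau(g_s(0,x))=0\ \mbox{for all $s$}\}\subseteq\ker\ell\;.
\end{equation}
We say that two lines {\em cross\/} at the time when $\ell$ vanishes on their separation. Let $Z$ be the set of those $z$ for which:
\begin{itemize}
\item[(i)] the numbers $\ell(w_i)$ are distinct, so each pair of lines has one crossing time $t_{ij}(z)$;
\item[(ii)] different pairs cross at different times;
\item[(iii)] if $K\neq\ker\ell$, no pair has its separation in $K$ when it crosses.
\end{itemize}
This set is open and dense. It is enough to show that, for $z\in Z$, the incoming motion exists for all times and has $\delta=0$. For then $f$ vanishes on a dense set of states.

\subsection{An inequality}
\label{subsec:ineq}

We measure the influence of the line $k$ on the particle $i$ by
\begin{equation}
R_{ik}(t):=|\partial_{w_k}\delta_i(t)|+|t|\,|\partial_{y_k}\delta_i(t)|\;,\qquad R(t):=\max_{i\neq k}R_{ik}(t)\;.
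\end{equation}
Consider either of the limits $t\to-\infty$ and $t\to0^+$, and suppose that in this limit $R_{ik}(t)/|t|\to0$ for all $i$ and $k$, including $i=k$. Fix $i\neq j$. Suppose also that there are two frames in which the event at time $t$ on the world line $i$ is simultaneous, respectively, with the events at times $t'$ and $t''$ on the world line $j$, where
\begin{equation}
t'/t\to\lambda'\;,\qquad t''/t\to\lambda''\;,\qquad 0<\lambda'<\lambda''\;.
\label{lambdas}
\end{equation}

Let us estimate the right-hand side of Eq.~(\ref{identity}) in the first frame, denoting by $C$ various constants. The first term is at most $C\,R(t')$. The $k$-th summand of the bracket is at most $C\,R_{ik}(t)\,R_{jk}(t')/|t|$. This is $o(1)\,R(t')$ if $k\neq j$, and $o(1)\,R_{ij}(t)$ if $k=j$. Therefore
\begin{equation}
|D_j(t')\,\delta_i(t)|\leq C\,R(t')+o(1)\,R_{ij}(t)\;,
\end{equation}
and similarly for $t''$. On the other hand, $D_j(t')-D_j(t'')=(t''-t')\,\partial_{y_j}$, so Eq.~(\ref{lambdas}) implies
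\begin{equation}
R_{ij}(t)\leq C\left(|D_j(t')\,\delta_i(t)|+|D_j(t'')\,\delta_i(t)|\right)\;.
\end{equation}
Absorbing the small terms into the left-hand side, we get, close enough to the limit,
\begin{equation}
R_{ij}(t)\leq C\left(R(t')+R(t'')\right)\;.
\label{ineq}
\end{equation}
If the hypotheses hold uniformly for $z$ in a compact set, so does the conclusion.

The ratios in Eq.~(\ref{lambdas}) will be values of $\lambda(s):=\gamma(g_s,w_i)/\gamma(g_s,w_j)$. This function equals $1$ at $s=0$, where its derivative is $\ell(w_i-w_j)\neq0$. We are thus free to choose both ratios greater than $1$, or both smaller than $1$, {\em separately for each ordered pair\/} $(i,j)$.

\subsection{The remote past}
\label{subsec:past}

Let $z$ vary in a small neighbourhood of $z_0\in Z$. As $t\to-\infty$, the condition of simultaneity in the frame $g_s$ gives $t_j=\lambda(s)\,t_i+{\cal O}(1)$. Together with Eq.~(\ref{est}), this provides the hypotheses of Sec.~\ref{subsec:ineq}. We choose all the ratios greater than $1$, and set $S(t):=\sup_{t_1\leq t}R(t_1)$. By Eq.~(\ref{ineq}) there are $q>1$, $C$ and $T>0$, independent of $z$, such that
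\begin{equation}
S(t)\leq C\,S(qt)\;,\qquad t\leq-T\;.
\label{doubling}
\end{equation}
Iterating $l$ times, and using Eq.~(\ref{est}),
\begin{equation}
S(t)\leq C^l\,S(q^lt)\leq C_n\,|t|^{2-n}\left(C\,q^{2-n}\right)^l\;.
\end{equation}
We can take $n$ so large that $C\,q^{2-n}<1$, and then let $l\to+\infty$. Hence $R(t)=0$ for $t\leq-T$. By Eq.~(\ref{transl}), $\delta$ is constant for these times, so it is zero.

\subsection{Finite times}
\label{subsec:finite}

Let $t_*(z_0)$ be the supremum of the times up to which the motion exists, with $\delta=0$, for all $z$ in some neighbourhood of $z_0$. We have just seen that $t_*>-\infty$. Suppose that it is finite. The motion $z_0$ is uniform up to $t_*$, so both it and the nearby motions can be continued a little beyond $t_*$. In particular, for small $s$ the hyperplanes of the frame $g_s$ through the events $(t_*,x_i(t_*))$ meet all the world lines.

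Fix $i\neq j$. Suppose that two such hyperplanes through the event of particle $i$ meet the world line $j$ at times $t'\neq t''$, and that $\delta_j$ vanishes identically near $(t',z_0)$ and near $(t'',z_0)$. Then the right-hand side of Eq.~(\ref{identity}) vanishes in both frames, for all $(t_i,z)$ near $(t_*,z_0)$. It follows that
\begin{equation}
\partial_{y_j}\delta_i=\partial_{w_j}\delta_i=0\qquad\mbox{near $(t_*,z_0)$}\;.
\label{indep}
\end{equation}
If this holds for all $j\neq i$, then $\dot\delta_i$ vanishes near $(t_*,z_0)$ by Eq.~(\ref{transl}), and so does $\delta_i$. If it holds for all pairs, the definition of $t_*$ is contradicted.

Put $r:=x_i(t_*)-x_j(t_*)$ and $\theta(s):=\tau(g_s(0,r))$, and let $t_j(s)$ be the time at which the hyperplane meets the world line $j$. This function is continuous, and $t_j(s)-t_*$ has the sign of $\theta(s)$. Now $\delta_j$ vanishes near $(t,z_0)$ whenever $t<t_*$. Hence Eq.~(\ref{indep}) holds if $\theta$ takes negative values arbitrarily close to $s=0$. As $\theta'(0)=\ell(r)$, this covers every pair that does not cross at $t_*$.

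We conclude that {\em $t_*$, if finite, is a crossing time\/}, say $t_{12}(z_0)$. By (ii), Eq.~(\ref{indep}) holds for all the ordered pairs other than $(1,2)$ and $(2,1)$.

\subsection{Crossings}

We must exclude two possibilities for $r=x_1(t_*)-x_2(t_*)$.

\subsubsection{Case $r\notin K$}

The function $\theta$ is analytic and not identically zero, and it changes sign when the two labels are exchanged. We may therefore assume that it takes negative values arbitrarily close to $s=0$. Then Eq.~(\ref{indep}) holds for $(i,j)=(1,2)$, and $\delta_1$ vanishes in a full neighbourhood of $(t_*,z_0)$. For $(i,j)=(2,1)$ we may now use times $t'$, $t''$ on either side of $t_*$. Two distinct ones are available, because $t_1(s)$ is not constant. So Eq.~(\ref{indep}) holds for all pairs, which is a contradiction.

\subsubsection{Case $r\in K$}

By (iii) we have $K=\ker\ell$. Hence, for every $z$ near $z_0$, the events on the lines $1$ and $2$ at the time $t_{12}(z)$ are simultaneous in all the frames $g_s$. For such $z$, the time $t_*(z)$ is later than any crossing that precedes $t_{12}(z)$, by the definition of $t_*(z_0)$. Section~\ref{subsec:finite}, applied to $z$, then shows that $\delta(t;z)=0$ for $t\leq t_{12}(z)$.

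For each $z$, let us move the origin of time to $t_{12}(z)$. This linear change of the variables $(y,w)$ leaves the form of Eqs.~(\ref{pbg}) and (\ref{identity}) unaltered. The derivative $\partial_z\delta$ vanishes for $t\leq0$, with two consequences. First, $\partial_z\dot\delta$ is continuous in $(t,z)$, so $R_{ik}(t)=o(t)$ as $t\to0^+$, uniformly in $z$. Second, $\partial_z\delta$ is $C^\infty$ in $t$, because $\partial_zx$ solves the linearised equations of motion. Hence $R(t)={\cal O}(t^n)$ for every $n$.

For $\{i,j\}=\{1,2\}$, simultaneity in the frame $g_s$ gives $t_j=(\lambda(s)+o(1))\,t_i$, uniformly in $z$. Thus Sec.~\ref{subsec:ineq} applies in the limit $t\to0^+$. This time we choose the ratios smaller than $1$, and set $S(t):=\sup_{0\leq t_1\leq t}R(t_1)$. The other pairs do not contribute to $R$, by Eq.~(\ref{indep}). We obtain $S(t)\leq C\,S(qt)$ with $q<1$, on an interval $0<t<t_0$ that does not depend on $z$. Iteration gives $S(t)\leq C_n\,t^n\,(Cq^n)^l$, so $R=0$ on this interval. By Eq.~(\ref{transl}), $\delta$ vanishes there too, which again contradicts the definition of $t_*$.

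Hence $t_*=+\infty$, and we have proved our main result.

\begin{theorem}
\label{th:main}
If simultaneity is relative, any system of particles that satisfies {\rm (L)}, {\rm (R)} and {\rm (S)}, and whose forces are rapidly decreasing, is free: $f=0$.
\end{theorem}

For $d\geq2$, the Lagrangian may be singular where two positions coincide; it suffices to remove from $Z$ the lines that meet. The rapid decrease, on the other hand, is essential in Sec.~\ref{subsec:past}. Appendix~\ref{app:B} exhibits Lorentz-covariant forces with $n=3$, defined at large distances, for which the conclusion of that section fails.

\section{Elastic collisions}
\label{sec:coll}

In this section there are two particles, the matrices $m_i$ are positive definite, and $G$ is transitive on $J$.

\subsection{Free Lagrangians}
\label{subsec:free}

Let $\cal C$ be the set of initial and final velocities $(u_1,u_2,u_1',u_2')$ such that
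\begin{equation}
P_1(u_1)+P_2(u_2)=P_1(u_1')+P_2(u_2')\;,
\label{cons}
\end{equation}
with $u_1\neq u_2$, $u_1'\neq u_2'$ and $\{u_1',u_2'\}\neq\{u_1,u_2\}$ as sets. For $Y\in V$ one has
\begin{equation}
\d\big(P_i(u)\cdot Y\big)=\big(m_i(u)\,\pi_uY\big)\cdot\d u\;,
\label{dP}
\end{equation}
and $\pi_uY$ vanishes for two different velocities only if $Y=0$. So $\cal C$ is a manifold of dimension $3d-1$, and its projection on $(u_1,u_2)$ is a submersion. We call a set of collisions {\em proper\/} if it contains a non-empty open subset ${\cal C}_0$ of $\cal C$.

Suppose that the collisions that actually occur obey Eq.~(\ref{cons}), are the same in all frames, and form a proper set. Nothing is assumed about the mechanism behind them, which might be a contact interaction. Fix $g\in G$. By Eq.~(\ref{Lg}), the sum of the $P_i^g$ is conserved on ${\cal C}_0$ as well. The differentials of these conservation laws annihilate the tangent space of $\cal C$, so they are linear combinations of the differentials of Eq.~(\ref{cons}). By Eq.~(\ref{dP}), at each point of ${\cal C}_0$ there is then a linear map $Q$ of $V$ such that
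\begin{equation}
m_i^g(u)\,\pi_uY=m_i(u)\,\pi_u\,QY\;,\qquad u\in\{u_i,u_i'\}\;,\quad i=1,2\;.
\label{Q}
\end{equation}
Taking $Y=U$, we see that $U_1$, $U_2$, $U_1'$ and $U_2'$ are eigenvectors of $Q$. We claim that $Q$ is a multiple of the identity.

For $d=1$ this is clear, as there are at least three distinct eigendirections in a plane. For $d\geq2$, note that $Q$ is already determined by Eq.~(\ref{Q}) at $u_1$ and $u_2$. Keeping these fixed, let the final state vary on a small connected manifold $\Sigma$ of dimension $d-1$. Each $U_i'$ remains in one eigenspace of $Q$, whose dimension must be at least $d$. Since $2d>d+1$, the two eigenspaces coincide. In terms of the final momentum of the first particle, $\Sigma$ is part of a level set of the total energy. This function has gradient $u_1'-u_2'$ and positive definite Hessian $m_1^{-1}+m_2^{-1}$. Its gradients along $\Sigma$ span $\R^d$: a constant vector orthogonal to all of them would be tangent to $\Sigma$, and the Hessian would vanish on it. The eigenspace thus contains $U_1'$ and the whole hyperplane $\tau=0$, so it is $V$.

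Writing $Q=\chi I$, we have $m_1^g(u_1)=\chi\,m_1(u_1)$ and $m_2^g(u_2)=\chi\,m_2(u_2)$. Since $(u_1,u_2)$ ranges over an open set, $\chi$ is locally constant. The same argument applies to every transform of ${\cal C}_0$, which is again open in $\cal C$. By transitivity and connectedness, $m_i^g=\chi\,m_i$ on all of $J$, with a single constant $\chi(g)>0$. Finally, $L^{g_1g_2}=(L^{g_1})^{g_2}$ shows that $\chi$ is multiplicative.\footnote{The idea that non-trivial scattering leaves no room for additional conserved quantities is familiar from the Coleman--Mandula theorem and from the theory of collision invariants~\cite{cm}.}

\begin{theorem}
\label{th:coll}
If a proper set of collisions conserves energy and momentum and is the same in all frames, there is a continuous homomorphism $\chi:G\to\R_+$, common to both particles, such that
\begin{equation}
L_i^g(u)=\chi(g)\,L_i(u)+\alpha_i(g)\cdot u+\beta_i(g)\;.
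\label{chi}
\end{equation}
Conversely, Eq.~{\rm (\ref{chi})} makes the whole of $\cal C$ invariant.
\end{theorem}

The converse follows at once from $P_i^g=\chi P_i+\mbox{const}$. The postulate of Ref.~\cite{sp} is the case $\chi=1$.

\subsection{Power-law forces}

Let us return to a system that obeys (L), (R) and (S), with relative simultaneity, but assume only short range. Consider the motions that have distinct asymptotic velocities in $J$ both in the past and in the future. Their velocities obey Eq.~(\ref{cons}), by Noether's theorem and (S), and form an invariant set, by (R).

Suppose that this set is proper. By Theorem~\ref{th:coll} and Eq.~(\ref{pbg}), all the brackets $\{\,,\}_g$ are proportional, and we can follow the classical reasoning~\cite{cjs,leutwyler}. Take an incoming motion with $\ell(w_1-w_2)\neq0$, and a time $t$ at which $\ell(x_1-x_2)\neq0$. On varying $s$, Eq.~(\ref{commute}) gives $\{x_1(t_1),x_2(t_2)\}=0$ for all $(t_1,t_2)$ near $(t,t)$. Differentiating with respect to the two times, we find that $x_1$, $u_1$ and $f_1$ have zero brackets with $x_2$ and $u_2$. The bracket is non-degenerate, so $\d f_1$ is a combination of $\d x_1$ and $\d u_1$. By translation invariance $\partial_{x_1}f_1$ also vanishes. The same holds for the second particle, so along the motion
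\begin{equation}
\dot f_i=(\partial_{u_i}f_i)\,f_i\;.
\label{fdot}
\end{equation}
The coefficient is integrable near $t=-\infty$, where $f_i\to0$. Hence $f_i=0$ at early times. As long as the motion is uniform, $\ell(x_1-x_2)$ has at most a simple zero, across which Eq.~(\ref{fdot}) extends by continuity. So the motion remains uniform for ever, and $f=0$ by density. But then there are no collisions at all, contrary to our supposition.

\begin{theorem}
\label{th:power}
Let simultaneity be relative, $G$ transitive, and the $m_i$ positive definite. No two-particle system with short-range forces that satisfies {\rm (L)}, {\rm (R)} and {\rm (S)} produces a proper set of collisions.
\end{theorem}

\section{Absolute simultaneity}
\label{sec:abs}

When simultaneity is absolute, $\gamma$ and $B$ depend only on $g$, and $g\cdot u$ is affine in $u$. For any translation-invariant Lagrangian we can define $L^g(x,u):=\gamma(g)\,L(B(g)\,x,g\cdot u)$, whose solutions are mapped by $g$ to those of $L$. In this section the $L_i$ satisfy Eq.~(\ref{chi}), with the same $\chi$ and with positive definite mass matrices.

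\subsection{Existence of interactions}

Let $G$ be transitive on $J$, with a compact stabiliser $H$ of the velocity $0$. Choose $\Lambda_i\in G$ with $\Lambda_i\cdot0=u_i$. Let $W(r,v)\geq0$ be a smooth $H$-invariant function with compact support in $\R^d\times J$, and with $W(0,0)>0$. We set
\begin{equation}
L=\sum_iL_i(u_i)+\sum_{i\neq j}\frac{\chi(\Lambda_i)}{\gamma(\Lambda_i)}\;W\!\left(B(\Lambda_i)^{-1}(x_j-x_i),\,\Lambda_i^{-1}\cdot u_j\right)\;.
\label{Lint}
\end{equation}
Since $\chi=\gamma=1$ on $H$, this expression does not depend on the choice of the $\Lambda_i$, and is smooth. Under a change of frame $\Lambda_i$ can be replaced by $g\Lambda_i$, so each term of the second sum is multiplied by $\chi(g)$. Thus $L^g-\chi(g)L$ is a total derivative, and (R) holds.

The velocity Hessian of the term $(i,j)$ transforms in the same way as $m_i\oplus m_j$. To compare the two we may therefore take $u_i=0$, and the remaining variables then range over the support of $W$. So the mass matrix is everywhere positive definite, once $W$ is multiplied by a small constant. For velocities in a compact set, the interaction vanishes at large $\rho$. Finally, the forces are not zero. For two particles at rest, far from all the others, the interaction is $W(r,0)+W(-r,0)$, which is not constant in $r$.

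\subsection{Invariance of the action}

Conversely, let $L$ satisfy (L), (R) and (S), with short-range forces. Then $L^g$ has the same solutions as $L$, and its bracket is $\{\,,\}_g$. By Eqs.~(\ref{pbg}) and (\ref{chi}), this is the bracket of $\chi(g)L$ on all incoming motions. By Eq.~(\ref{pb}), $L^g$ and $\chi(g)L$ have the same mass matrix at every state that lies on such a motion. If these states are dense, the equality holds everywhere. Now, the Euler--Lagrange expression is, up to a sign, the mass matrix applied to $\ddot x-f$. It is therefore the same for the two Lagrangians, which must differ by a total derivative.

\begin{theorem}
\label{th:abs}
Let simultaneity be absolute, and let the $L_i$ have positive definite mass matrices and satisfy Eq.~{\rm (\ref{chi})}.
\begin{itemize}
\item[\rm (a)] If $G$ is transitive with compact stabiliser, then for every $N\geq2$ there are non-zero forces of finite range that satisfy {\rm (L)}, {\rm (R)} and {\rm (S)}.
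\item[\rm (b)] If $L$ satisfies {\rm (L)}, {\rm (R)} and {\rm (S)}, the forces have short range, and the states on incoming motions are dense, then $L^g-\chi(g)L$ is a total derivative.
\end{itemize}
\end{theorem}

Theorems~\ref{th:main} and \ref{th:abs}(a) together give a criterion. In a transitive kinematics with compact stabiliser, which admits free Lagrangians of the above type, {\em rapidly decreasing Lagrangian interactions exist if and only if simultaneity is absolute\/}.

\section{Anisotropic relativistic dynamics}
\label{sec:examples}

\subsection{One-dimensional case}

In the notation of Ref.~\cite{sp}, the transformation with velocity $v$ is
\begin{equation}
\Lambda(v)=A(v)\left(\begin{array}{cc}1&a\,v\\ v&1+b\,v\end{array}\right)\;,\qquad A(v)=\ee^{h(v)/\kappa}\,\varphi(v)^{-1/2}\;.
\end{equation}
Here $\varphi(v)=1+bv-av^2$, the rapidity is $h(v)=\int_0^v\d v'/\varphi(v')$, and $\kappa$ measures the anisotropy of time dilation. One has $a=(1-\varepsilon^2)/c^2\geq0$ and $b=2\varepsilon/c$, where $c$ is the two-way invariant speed and $\varepsilon$ describes the synchronisation.

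Since $h$ is additive, $\chi(\Lambda(v))=\ee^{\nu h(v)}$ for some constant $\nu$. At $u=0$ we have $\gamma=A$ and $B=\det\Lambda/A=\ee^{2h/\kappa}/A$. Equations~(\ref{Lg}) and (\ref{chi}) then give
\begin{equation}
L_i''(u)=m_i(0)\;\ee^{-h(u)/\kappa_*}\,\varphi(u)^{-3/2}\;,\qquad\frac{1}{\kappa_*}:=\frac{1}{\kappa}-\nu\;.
\label{mass}
\end{equation}
Conversely, these functions satisfy Eq.~(\ref{chi}), because the group acts simply transitively on $J$. They are the Lagrangians of Ref.~\cite{sp}, with $\kappa$ replaced by $\kappa_*$. By Theorem~\ref{th:coll}, $\kappa_*$ is the same for particles that collide properly, but the relativity principle does not relate it to $\kappa$. Collisions measure $\kappa_*$, whereas moving clocks measure $\kappa$.

\subsubsection{Case $a>0$}

This covers all the kinematics with $c<+\infty$ and $|\varepsilon|<1$. Simultaneity is relative, so Theorem~\ref{th:main} applies for every $\kappa$. The localised interactions postulated in Ref.~\cite{sp} cannot come from a smooth Lagrangian of the type (L), (S).

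\subsubsection{Case $a=0$}

This covers $\varepsilon=\pm1$ and $c=+\infty$. Simultaneity is absolute, $\varphi=\ee^{bh}$, and $B=\ee^{\omega h}$ with $\omega:=1/\kappa+b/2$. We can find all the Lagrangians that meet the hypotheses of Theorem~\ref{th:abs}(b).

Let $g_s$ be the transformation with rapidity $s$. Define the one-parameter group $T_sL:=\ee^{-\nu s}L^{g_s}$, and put $\widehat L:=L-\sum_iL_i$. Then $T_s\widehat L-\widehat L$ is a total derivative $\sum_i\alpha_i(x)\,u_i+\beta(x)$, invariant under translations. It follows that $\alpha_i$ is a gradient, and that $\beta$ and $\sum_i\alpha_i$ are constants. Both constants are zero, by (S). Differentiating at $s=0$ and using the group law, we get
\begin{equation}
\frac{\d}{\d s}\,T_s\widehat L=T_s\dot\psi=\ee^{(\omega-\nu)s}\sum_iu_i\,(\partial_i\psi)(\ee^{\omega s}x)\;,
\end{equation}
for some translation-invariant function $\psi(x)$. We now integrate from $s=-h_1$ to $s=0$, where $h_i:=h(u_i)$. The value of $T_{-h_1}\widehat L$ involves only the restriction of $\widehat L$ to $u_1=0$, which we call $W$. The result is
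\begin{eqnarray}
L&=&\sum_iL_i(u_i)+\ee^{(b/2-1/\kappa_*)h_1}\;W\!\left(\ee^{-\omega h_1}(x_j-x_1),\,h_j-h_1\right)\nonumber\\
&&+\sum_iu_i\int_0^{h_1}\ee^{(\nu-\omega)s}\,(\partial_i\psi)(\ee^{-\omega s}x)\,\d s\;,
\label{general}
\end{eqnarray}
where $W$ has $2N-2$ arguments, $j=2,\ldots,N$, and the $L_i$ are given by Eq.~(\ref{mass}).

Conversely, $T_s$ fixes the term with $W$, and changes the last one by the total derivative $\int_0^sT_{s'}\dot\psi\,\d s'$. So (R) holds for all $W$ and $\psi$ that make the mass matrix invertible. Note that $\kappa$ governs the contraction of the range of the force, and $\kappa_*$ the inertia. For $1/\kappa=1/\kappa_*=0$, $b\neq0$ and $\psi=0$ one recovers the front-form Lagrangians reviewed in Ref.~\cite{dst}.

\subsection{Three-dimensional case}

A change of synchronisation replaces $\tau$ by another linear form that is positive on all the vectors $U$, $u\in J$. For the Lorentz group no such form is preserved up to a factor, since $V$ is irreducible. Appendix~\ref{app:C} shows that this is the only exception.

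\begin{theorem}
\label{th:3d}
Let $d=3$, and let $G$ be transitive on $J$ with compact stabiliser. Either $G$ is conjugate to the proper orthochronous Lorentz group, or there is a synchronisation for which simultaneity is absolute.
\end{theorem}

Consider those among these kinematics that admit free Lagrangians as in Theorem~\ref{th:abs}. Then Einstein's is the only one in which rapidly decreasing Lagrangian forces are impossible for every linear synchronisation. In Bogoslovsky's kinematics~\cite{bogo,ggp}, for example, Eq.~(\ref{Lint}) gives forces that act along the preferred null hyperplanes, however small the anisotropy may be.

\section{Comments}
\label{sec:comments}

We have seen that the existence of localised Lagrangian interactions is decided by a single kinematical property, namely whether simultaneity is absolute. It may seem strange that the answer depends on $\varepsilon$, which is conventional. The reason is that (L) is not conventional, since it specifies the hyperplanes on which the particles act upon each other. A system with $\varepsilon=1$ can be described using Einstein's synchronisation, but its Lagrangian then no longer involves positions and velocities at equal times only.

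The second anisotropy parameter also has a simple meaning. A factor $\chi\neq1$ rescales the action, and this leaves classical motions unchanged. A theory with a frame-independent unit of action would require $\chi=1$, hence $\kappa_*=\kappa$. This is, however, a further hypothesis.

Our results have definite limits. Unlike the classical no-interaction theorem, Theorem~\ref{th:main} restricts the range of the forces, so it does not contain that theorem. For power-law forces we have excluded only proper two-body collisions. We do not know whether the example of Appendix~\ref{app:B} has an analogue that is regular on the whole phase space. For $d>1$ we have obtained the condition (\ref{chi}) on the free Lagrangians, but have not listed its solutions. Finally, nothing here forbids contact interactions, fields, or Hamiltonians whose canonical coordinates are not the positions.

\appendix
\section*{Appendices}

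\section{Existence of incoming motions}
\label{app:A}

We adapt the usual construction of classical wave operators~\cite{simon}. Consider the $C^1$ functions on $t\leq-T$ with finite norm $\|\delta\|:=\sup\,(|\delta|+|t|\,|\dot\delta|)$, and the equation
\begin{equation}
\delta(t)=\int_{-\infty}^t(t-s)\,f\!\left(y+ws+\delta(s),\,w+\dot\delta(s)\right)\d s\;.
\label{integral}
\end{equation}
Let $z$ vary in a small compact neighbourhood of a point with distinct velocities, let $\|\delta\|\leq1$, and take $T$ large. Then the velocities stay in a compact subset of $J$, and $\rho$ is bounded below by a positive multiple of $|s|$. By Eq.~(\ref{decay}), the factor $f$ in the integrand and its derivative with respect to $w$ are ${\cal O}(|s|^{-n})$. Its derivatives with respect to $y$, and to $\delta$ in the above norm, are ${\cal O}(|s|^{-n-1})$.

The right-hand side of Eq.~(\ref{integral}) thus has norm ${\cal O}(T^{2-n})$, and is a contraction in $\delta$ with constant ${\cal O}(T^{1-n})$. By dominated convergence it is $C^1$ in $(\delta,z)$. So there is a unique fixed point, which is $C^1$ in $z$ with $\|\partial_z\delta\|$ bounded. Inserting these bounds into Eq.~(\ref{integral}) and its derivatives gives Eq.~(\ref{est}).

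Any solution with $\delta\to0$ and $\dot\delta\to0$ has $\ddot\delta={\cal O}(|t|^{-n})$. It therefore satisfies Eq.~(\ref{integral}), with $\|\delta\|\leq1$ for large $T$. This proves uniqueness.

\section{An interaction with a power-law tail}
\label{app:B}

Take the Lorentz group with $d=1$ and $c=1$, and fix a constant $\eta\neq0$. For $W_i=(1,w_i)$, $w_1\neq w_2$, and any event $X_0$, consider the hyperbola\footnote{Conics occur as pairs of world lines in several relativistic models~\cite{kerner,rs}. What matters here is that the Lagrangian below is additive at large distances.}
\begin{equation}
\det(W_1,X-X_0)\,\det(W_2,X-X_0)=-\eta\,\det(W_1,W_2)\;.
\label{conic}
\end{equation}
This equation is homogeneous in each $W_i$, so the family is invariant under Lorentz transformations, which are unimodular. For $t\to-\infty$, let $x_i(t)$ be the arc whose asymptotic velocity is $w_i$. Then $x_1+x_2$ is linear in $t$. With $r:=x_1-x_2$ and $w:=w_1-w_2$, one finds $r^2=w^2(t-t_0)^2+4\eta w$, so
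\begin{equation}
\dot r=w\,\sqrt{1-4\eta w/r^2}\;,\qquad\ddot r=4\eta\,w^3/r^3\;.
\end{equation}
For large $|r|$ the first equation can be solved as $w=\dot r\,\Omega(\eta\dot r/r^2)$, where $\Omega$ is analytic and $\Omega(0)=1$. The arcs are therefore the incoming motions for the forces $f_1=-f_2=2\eta w^3/r^3$, which obey Eq.~(\ref{decay}) with $n=3$. Now put
\begin{equation}
L=\frac{(u_1+u_2)^2}{4}+\frac{\dot r}{4}\int_0^{\dot r}\Omega(\eta v/r^2)^2\,\d v=\frac{u_1^2+u_2^2}{2}+{\cal O}(r^{-2})\;.
\end{equation}
The mass matrix is positive definite for large $|r|$. The energy associated with the second term is $w^2/4$, and its conservation gives the above equation for $\ddot r$ when $\dot r\neq0$; by continuity it holds for $\dot r=0$ too. So $L$ generates these forces, and satisfies (S).

Everything in Sec.~\ref{sec:asym} applies to the remote past of this system, and yet $\delta\neq0$. Its free Lagrangians are Newtonian, so the Lorentz boosts are not canonical.

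\section{Invariant synchronisations in three dimensions}
\label{app:C}

It is enough to find a $G$-invariant line in the dual space $V^*$. A non-zero form on such a line cannot vanish on any $U$ with $u\in J$, since by transitivity it would vanish on all of them. It thus has a constant sign on them, and provides the required time. Note that $-I\notin G$, by pre-causality.

The stabiliser $H$ is compact, so it is conjugate to a subgroup of $O(3)$ and has dimension $0$, $1$ or $3$. The last case is the classical isotropic one~\cite{gorini}. In coordinates adapted to $H$, the Lie algebra of $G$ consists of the rotations and of a vector of further generators. Modulo rotations, these must be $t\,\partial/\partial x^\mu+a\,x^\mu\,\partial/\partial t$, with $\mu=1,2,3$ and $a$ constant. For $a>0$ we get the Lorentz group, and for $a=0$ the Galilei group, which preserves $t$. For $a<0$ we get $SO(4)$, which contains $-I$.

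In the other cases $\dim G\leq4$. Let ${\cal K}\subset V^*$ be the closed convex cone of the forms that are non-negative on all the $U$. It is invariant, contains $\tau$, and contains no line. By Brouwer's theorem, a linear automorphism of such a cone has an eigenvector in it. A commuting family of automorphisms then has a common eigenvector in the cone, as one sees by intersecting with an eigenspace and using induction on the dimension.

Suppose first that $G$ is solvable.\footnote{This case is well known in the theory of invariant cones~\cite{vinberg}.} By Lie's theorem its commutator subgroup consists of unipotent matrices, whose eigenvectors are fixed vectors. If one term of the derived series fixes a non-zero subcone of $\cal K$, the preceding term acts commutatively on this subcone, and has a common eigenvector there. Starting from the trivial group and going up the series, we reach a common eigenvector of $G$.

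If $G$ is not solvable, its Lie algebra is $sl(2,\R)$ or $su(2)$, plus a centre of dimension at most $1$. Decompose $V^*$ under the simple factor $G_1$. If there is no trivial summand, the representation is a sum of two doublets or an irreducible four-dimensional one, and $-I\in G_1$, which is excluded. If there is exactly one trivial summand, it is the invariant line that we seek. The only remaining case is a doublet of $SL(2,\R)$ plus two trivial summands. Let $\iota$ be the non-trivial central element of $SL(2,\R)$. Then $\tau+\iota\tau$ is a non-zero element of $\cal K$ fixed by $G_1$. The group $G$ acts commutatively on the cone of such elements, so it has a common eigenvector.

\end{document}
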